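\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On a Local-to-Global Principle for Stability Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the P\'olya--Schur problem of describing the linear operators that preserve stability. Borcea and Br\"and\'en solved it for polynomials whose exponents range over a box.

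We solve it for an arbitrary lower set of exponents, such as a simplicial complex or the independent sets of a matroid, for all operators that do not annihilate the constants. The main step is a local-to-global principle: the image of a stable polynomial is stable or zero whenever the symbol attached to each of its monomials is stable. The operator need not extend to a stability preserver on any box.

As consequences, strongly Rayleigh averages of locally Hermitian characteristic polynomials are real-rooted, and total nonnegativity of order $d$ is characterized by the preservation of stability in degree $d$. An example based on the complete graph $K_4$ shows that the assumption on the constants cannot be removed.
\end{abstract}

\section{Introduction}

A polynomial $f\in\C[z_1,\dots,z_n]$ is \emph{stable} if it has no zero in $\HH^n$, where $\HH$ is the open upper half-plane. Determinants of positive pencils, spanning tree polynomials and matching polynomials are standard examples. For the role of stable polynomials in statistical mechanics, matroid theory and probability, see Lieb and Sokal \cite{LS}, Choe, Oxley, Sokal and Wagner \cite{COSW}, and Borcea, Br\"and\'en and Liggett \cite{BBL}.

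A linear operator \emph{preserves stability} if it sends each stable polynomial in its domain to a stable polynomial or to zero. The problem of describing such operators on a given space of polynomials goes back to P\'olya and Schur \cite{PS}. Borcea and Br\"and\'en solved it in one variable \cite{BB0}, and then in several variables for the full polynomial ring and for polynomials of degree at most $\kappa_j$ in each $z_j$ \cite{BB1}. In the last case, an operator $T$ of rank at least two preserves stability exactly when its \emph{symbol}
\begin{equation}\label{symbol}
G_\kappa(x,w)=T\big[(z+w)^\kappa\big](x)=\sum_{\beta\le\kappa}\binom{\kappa}{\beta}\,T(z^\beta)(x)\,w^{\kappa-\beta}
\end{equation}
is stable. The corresponding multivariate versions of Grace's apolarity theorem are in \cite{BB2}; see also Leake \cite{Leake}.

These finite-degree results are tied to boxes of exponents. The box $\{\beta\le\kappa\}$ has a largest element, and its monomials span a representation of $SL_2\times\dots\times SL_2$. Both features are lost if one bounds the total degree, or allows only the forests of a graph, or the faces of a simplicial complex. An operator on such a space has one symbol for each maximal exponent, and each symbol only sees the polynomials supported in one box. A typical stable polynomial is spread over many of these boxes. One might try to extend the operator to a stability preserver on a larger box, but this can be impossible (Example \ref{noext}). We know of no published characterization beyond boxes.

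In this paper we show that the separate symbols nevertheless control the whole operator, with no further compatibility condition between them, provided that $T(1)\neq0$. We also determine how the operators of rank one interact with the others. Together these results solve the problem on every lower set of exponents for operators with $T(1)\ne0$. We do not classify the operators with $T(1)=0$. For them we show that the criterion is false, even if it is strengthened by testing all products of stable linear polynomials.

Reducing a non-vanishing statement to a small test set is the theme of Ruscheweyh's duality theory in one variable \cite{Ru}. Examining a point of first contact is also a classical device, as in Jack's lemma \cite{Jack}. Here the contradiction at the point of first contact comes from Euler's identity, combined with an induction on the set of exponents.

The main theorems are stated in Section 2. Section 3 recalls the facts on stable polynomials and symbols that we need. In Section 4 we prove an apolarity theorem and deduce the local-to-global principle. Section 5 completes the classification. Section 6 contains applications to differential operators, strongly Rayleigh measures and total nonnegativity. In Section 7 we give examples that mark the limits of the results, and state two problems.

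\section{Main results}

Let $\N=\{0,1,2,\dots\}$, and order $\N^n$ coordinatewise. A set $\Lambda\subset\N^n$ is a \emph{lower set} if $\beta\le\kappa\in\Lambda$ implies $\beta\in\Lambda$. We denote by $V_\Lambda$ the span of the monomials $z^\kappa$, $\kappa\in\Lambda$. This space is invariant under translations and dilations of the variables. For $f=\sum_\alpha f_\alpha z^\alpha$ we put $\supp f=\{\alpha:f_\alpha\ne0\}$, and we write $\Lambda(f)$ for the smallest lower set containing $\supp f$.

Throughout, $\Lambda$ is a nonempty lower set, $T:V_\Lambda\to\C[x_1,\dots,x_m]$ is linear, and $G_\kappa$ is defined by (\ref{symbol}) for $\kappa\in\Lambda$. The zero polynomial is not regarded as stable.

The first result is the local-to-global principle.

\begin{theorem}\label{local}
Suppose that $T(1)\neq0$, and let $f\in V_\Lambda$ be stable. If $G_\alpha$ is stable for every maximal element $\alpha$ of $\supp f$, then $T[f(z+w)](x)$ is a stable polynomial in $(x,w)$. In particular, $T(f)$ is stable or zero.
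\end{theorem}

To state the converse we attach two sets of exponents to $T$:
\begin{align*}
\cS(T)&=\{\kappa\in\Lambda:\ G_\kappa\text{ is stable}\},\\
\cR(T)&=\{\kappa\in\Lambda:\ T(z^\beta)\in\C\cdot T(1)\text{ for all }\beta\le\kappa\}.
\end{align*}

\begin{theorem}\label{class}
Suppose that $T(1)\ne0$. The following conditions are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $T$ preserves stability on $V_\Lambda$.
\item $T(1)$ is stable, and the support of each stable $f\in V_\Lambda$ is contained in $\cS(T)$ or is contained in $\cR(T)$.
\end{enumerate}
\end{theorem}

Thus only the supports of stable polynomials matter, and never their coefficients. The lower sets that usually occur have the form $\Lambda(f)$ for a single stable polynomial $f$. Examples are the truncated boxes $\{\beta\le\kappa:|\beta|\le d\}$, the forests of a graph, and the independent sets of any matroid with the half-plane property \cite{COSW}. For these the answer takes the following form.

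\begin{corollary}\label{one}
Let $\Lambda=\Lambda(f)$ for a stable polynomial $f$, and suppose that $T(1)\ne0$. Then $T$ preserves stability if and only if at least one of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $T$ has rank one and $T(1)$ is stable.
\item $G_\kappa$ is stable for every maximal element $\kappa$ of $\Lambda$.
\end{enumerate}
\end{corollary}

For $f=z^\kappa$ this is the criterion of Borcea and Br\"and\'en.

\section{Preliminaries}

\subsection{Stable polynomials}

We write $\one=(1,\dots,1)$, $e_j$ for the $j$th unit vector, and $\partial_j=\partial/\partial z_j$. We use Hurwitz's theorem in the following form: a locally uniform limit of zero-free holomorphic functions on a domain in $\C^n$ is zero-free or identically zero. The next facts are standard; see the survey of Wagner \cite{Wa}, and Br\"and\'en \cite{Br} for (4).

\begin{proposition}\label{basic}
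Let $f$ be stable.
\begin{enumerate}[{\rm (1)}]
\item If $c>0$ and $w\in\overline{\HH}{}^n$, then $f(c(z+w))$ is stable.
\item Each $\partial_jf$ is stable or zero. So is any polynomial obtained from $f$ by giving real values to some of the variables.
\item If $f=g+\ii h$, where $g,h$ have real coefficients, then $g$ is stable or zero.
\item If $f$ is multi-affine with real coefficients, then $\partial_jf\,\partial_kf-f\,\partial_j\partial_kf\ge0$ on $\R^n$.
\end{enumerate}
\end{proposition}

We also recall that $\det(Z+A)$ is stable when $A$ is Hermitian and $Z=\mathrm{diag}(z_1,\dots,z_n)$. The following is the Grace--Walsh--Szeg\H{o} coincidence theorem for a closed half-plane \cite{RS}.

\begin{proposition}\label{GWS}
Let $P(u_1,\dots,u_k)$ be a symmetric multi-affine polynomial. For any $u_1,\dots,u_k\in\overline{\HH}$ there is $u\in\overline{\HH}$ such that $P(u_1,\dots,u_k)=P(u,\dots,u)$.
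\end{proposition}

Far from the real space, a stable polynomial dominates its derivatives.

\begin{lemma}\label{far}
Let $f$ be stable and of degree at most $N$ in each variable. Then, for $t>0$ and $\beta\in\N^n$,
\[
|\partial^\beta f(\ii t\one)|\le (N/t)^{|\beta|}\,|f(\ii t\one)|.
\]
\end{lemma}

\begin{proof}
Set all variables other than $z_j$ equal to $\ii t$. The resulting polynomial in $z_j$ has at most $N$ zeros, each at distance at least $t$ from $\ii t$. Its logarithmic derivative at $\ii t$ therefore has modulus at most $N/t$. This proves the case $|\beta|=1$. The general case follows by iteration, using Proposition \ref{basic}(2).
\end{proof}

\subsection{Symbols}

\begin{lemma}\label{lower}
If $T(1)\ne0$, then no $G_\kappa$ is zero, and $\cS(T)$ is a lower set.
\end{lemma}

\begin{proof}
The coefficient of $w^\kappa$ in $G_\kappa$ is $T(1)$. For $\kappa\le\alpha$ we have $\partial_w^{\alpha-\kappa}G_\alpha=\frac{\alpha!}{\kappa!}G_\kappa$, so Proposition \ref{basic}(2) applies.
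\end{proof}

The next lemma is the necessity half of the Borcea--Br\"and\'en theorem \cite{BB1}. We include their short argument.

\begin{lemma}\label{box}
Suppose that $T(1)\neq0$ and that $T$ preserves stability on the span of the monomials $z^\beta$, $\beta\le\kappa$. Then $\kappa\in\cS(T)\cup\cR(T)$.
\end{lemma}

\begin{proof}
Assume that $G_\kappa(x^0,w^0)=0$ with $x^0\in\HH^m$ and $w^0\in\HH^n$. The image of the stable polynomial $(z+w^0)^\kappa$ has a zero in $\HH^m$, so it is the zero polynomial.

Let $g$ be any polynomial in the span. It is a linear combination of the $(z+w^0)^\beta$ with $\beta\le\kappa$, so $g(z)/(z+w^0)^\kappa$ is bounded on $\HH^n$. Hence $(z+w^0)^\kappa+\varepsilon g$ is stable for small $\varepsilon>0$, and $T(g)$ is stable or zero.

In particular $T(1)(x^0)\ne0$. For $\beta\le\kappa$ we can therefore choose $c\in\C$ such that $T(z^\beta-c)$ vanishes at $x^0$. This polynomial must be zero, so $T(z^\beta)=c\,T(1)$.
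\end{proof}

\section{Apolarity on lower sets}

We first treat linear functionals. The following statement is a version of Grace's theorem for an arbitrary finite lower set.

\begin{theorem}\label{grace}
Let $\Lambda$ be a finite lower set, and let $\Phi$ be a linear functional on $V_\Lambda$ such that
\begin{equation}\label{hyp}
\Phi\big((z+w)^\kappa\big)\ne0\qquad\text{for all }\kappa\in\Lambda\text{ and }w\in\overline{\HH}{}^n .
\end{equation}
Then $\Phi(f)\neq0$ for every stable $f\in V_\Lambda$.
\end{theorem}

\begin{proof}
We use induction on the cardinality of $\Lambda$. Taking $\kappa=0$ in (\ref{hyp}) gives $\Phi(1)\ne0$, which settles the case $\Lambda=\{0\}$.

\medskip\noindent
\emph{Step 1: an inequality in lower degree.} For each $j$ let $\Lambda_j=\{\kappa\in\N^n:\kappa+e_j\in\Lambda\}$. This is a lower set, possibly empty. It is contained in $\Lambda$ and has fewer elements. We claim that every stable $g\in V_{\Lambda_j}$ satisfies
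\begin{equation}\label{pick}
\Phi(g)\ne0\qquad\text{and}\qquad \frac{\Phi(z_jg)}{\Phi(g)}\in\HH .
\end{equation}
The first assertion is the induction hypothesis, applied to the restriction of $\Phi$ to $V_{\Lambda_j}$.

For the second, fix $a\in\overline{\HH}$ and define $\Psi(g)=\Phi((z_j+a)g)$ on $V_{\Lambda_j}$. Given $\kappa\in\Lambda_j$ and $w\in\overline{\HH}{}^n$, consider
\[
P(u_0,\dots,u_{\kappa_j})=\Phi\Big(\prod_{l=0}^{\kappa_j}(z_j+u_l)\prod_{k\ne j}(z_k+w_k)^{\kappa_k}\Big).
\]
This polynomial is symmetric and multi-affine. By (\ref{hyp}) for the exponent $\kappa+e_j$, we have $P(u,\dots,u)\neq0$ for $u\in\overline{\HH}$. Proposition \ref{GWS} gives
\[
\Psi\big((z+w)^\kappa\big)=P(a,w_j,\dots,w_j)\ne0 .
\]
So the induction hypothesis applies to $\Psi$, and $\Phi(z_jg)+a\Phi(g)\ne0$ for every stable $g\in V_{\Lambda_j}$. Since $a\in\overline{\HH}$ was arbitrary, (\ref{pick}) follows.

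\medskip\noindent
\emph{Step 2: the point of first contact.} Suppose that $\Phi$ vanishes on some stable polynomial. Then the set
\[
E=\big\{t\ge0:\ \Phi\big(f(z+\ii t\one)\big)=0\text{ for some stable }f\in V_\Lambda\big\}
\]
contains $0$. Let $N$ bound the coordinates of the elements of $\Lambda$. By Taylor's formula and Lemma \ref{far}, every stable $f\in V_\Lambda$ satisfies, for $t>0$,
\[
\big|\Phi\big(f(z+\ii t\one)\big)\big|\ \ge\ |f(\ii t\one)|\,\Big(|\Phi(1)|-\sum_{\beta\in\Lambda\setminus\{0\}}\frac{(N/t)^{|\beta|}}{\beta!}\,|\Phi(z^\beta)|\Big).
\]
The bracket does not depend on $f$ and is positive for large $t$. Hence $E$ is bounded. By Hurwitz's theorem, the stable polynomials in $V_\Lambda$ whose coefficient vector has norm one form a compact set. Hence $E$ is closed.

Let $\tau=\max E$. Choose a stable $f\in V_\Lambda$ such that $h(z)=f(z+\ii\tau\one)$ satisfies $\Phi(h)=0$. The polynomial $h$ is stable, and it is not constant because $\Phi(1)\ne0$. Define the entire function
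\[
F(s,w)=\Phi\Big(f\big(e^{s}(z+\ii\tau\one+w)\big)\Big),\qquad s\in\C,\ w\in\C^n .
\]
Then $F(0,0)=0$, while
\begin{equation}\label{nonzero}
F(s,w)\ne0\qquad\text{for }s\in\R,\ w\in\HH^n .
\end{equation}
Indeed, write $w=w'+\ii\delta\one$ with $\delta>0$ and $w'\in\overline{\HH}{}^n$. The polynomial $f_1(z)=f(e^s(z+w'))$ is stable and belongs to $V_\Lambda$. We have $F(s,w)=\Phi\big(f_1(z+\ii(\tau+\delta)\one)\big)$, and $\tau+\delta\notin E$.

\medskip\noindent
\emph{Step 3: a dilation cancels a translation.} Let $J=\{j:\partial_jh\ne0\}$, which is not empty. For $j\in J$ the polynomial $\partial_jh$ is stable and lies in $V_{\Lambda_j}$. By (\ref{pick}),
\[
p_j:=\Phi(\partial_jh)\ne0,\qquad \zeta_j:=\frac{\Phi(z_j\partial_jh)}{\Phi(\partial_jh)}+\ii\tau\in\HH .
\]
At the origin, $\partial F/\partial w_j$ equals $p_j$ for $j\in J$ and vanishes for $j\notin J$. Moreover,
\[
\frac{\partial F}{\partial s}(0,0)=\sum_{j\in J}\Phi\big((z_j+\ii\tau)\,\partial_jh\big)=\sum_{j\in J}p_j\zeta_j .
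\]
Therefore, locally uniformly in $u\in\C^n$,
\[
\lim_{\varepsilon\downarrow0}\ \varepsilon^{-1}F(-\varepsilon,\varepsilon u)=\sum_{j\in J}p_j(u_j-\zeta_j).
\]
By (\ref{nonzero}), the functions on the left have no zero in $\HH^n$. The limit is not identically zero, but it vanishes at every $u\in\HH^n$ with $u_j=\zeta_j$ for $j\in J$. This contradicts Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{lower}, $G_\kappa$ is stable for all $\kappa\in\Lambda(f)$. Fix $x\in\HH^m$ and $w\in\HH^n$, and let $\delta=\min_j\operatorname{Im}w_j>0$. Define a functional on $V_{\Lambda(f)}$ by
\[
\Phi(g)=T\big[g(z+\ii\delta\one)\big](x).
\]
For $\kappa\in\Lambda(f)$ and $w'\in\overline{\HH}{}^n$ we have $\Phi((z+w')^\kappa)=G_\kappa(x,w'+\ii\delta\one)\ne0$. We apply Theorem \ref{grace} to the stable polynomial $g(z)=f(z+w-\ii\delta\one)$ and obtain $T[f(z+w)](x)\ne0$. The last assertion follows by setting $w=0$ and using Proposition \ref{basic}(2).
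\end{proof}

\section{Classification of stability preservers}

If $T$ preserves stability and $T(1)\ne0$, then Lemma \ref{box} gives $\Lambda=\cS(T)\cup\cR(T)$. It remains to show that one unstable symbol forces rank one over the whole support of a stable polynomial. To do this we deform the polynomial toward the offending monomial, and then use a divisibility argument.

\begin{proposition}\label{spread}
Suppose that $T$ preserves stability on $V_\Lambda$ and that $T(1)\ne0$. Let $f\in V_\Lambda$ be stable. If some $\alpha\in\Lambda(f)$ does not belong to $\cS(T)$, then $\Lambda(f)\subset\cR(T)$.
\end{proposition}

\begin{proof}
Put $\Gamma=\Lambda(f)$. Since $\partial^\kappa f\ne0$ for $\kappa\in\Gamma$, a generic real translate of $f$ has support equal to $\Gamma$. We may therefore assume that $\supp f=\Gamma$. Choose $x^0\in\HH^m$ and $w^0\in\HH^n$ with $G_\alpha(x^0,w^0)=0$. Note that $T(1)$ is stable, so $T(1)(x^0)\neq0$.

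\medskip\noindent
\emph{Step 1: the deformation.} Let $N\ge1$ bound the coordinates of the elements of $\Gamma$. Introduce variables $s=(s_{j,k})$, where $1\le j\le n$ and $0\le k\le N$, and put
\[
s_\kappa=\prod_{j=1}^n s_{j,\kappa_j},\qquad f_s(z)=\sum_{\kappa\in\Gamma}f_\kappa s_\kappa z^\kappa .
\]
Let $U$ be the set of real $s$ such that, for every $j$, the polynomial $\sum_k\binom Nk s_{j,k}t^k$ has degree $N$ and has $N$ distinct negative zeros. This set is open in $\R^{n(N+1)}$.

For $s\in U$, the symbol of the operator $z^\kappa\mapsto s_\kappa x^\kappa$ at the exponent $N\one$ is a nonzero constant times a product of factors $x_j+rw_j$ with $r>0$. It is therefore stable. Also, no $s_{j,k}$ is zero. By Lemma \ref{lower} and Theorem \ref{local}, $f_s$ is stable for $s\in U$.

Define $s^0$ by $s^0_{j,k}=1$ if $k=\alpha_j$, and $s^0_{j,k}=0$ otherwise. Letting $\alpha_j$ of the zeros tend to $0$ and the others to $-\infty$, we see that $s^0$ lies in the closure of $U$. Now put
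\[
P(x,w,s)=T\big[f_s(z+w)\big](x)=\sum_{\kappa\in\Gamma}f_\kappa s_\kappa G_\kappa(x,w).
\]
Since $T$ preserves stability, we have for $s\in U$ and $w\in\HH^n$ that
\begin{equation}\label{cyl}
P(x^0,w,s)=0\quad\Longrightarrow\quad P(x,w,s)=0\ \text{ for all }x\in\C^m .
\end{equation}

\medskip\noindent
\emph{Step 2: a factor that does not involve $x$.} The polynomial $P(x^0,w,s^0)=f_\alpha G_\alpha(x^0,w)$ vanishes at $w^0$. It is not the zero polynomial in $w$, since the coefficient of $w^\alpha$ is $f_\alpha T(1)(x^0)$. Choose an irreducible factor $Q(w,s)$ of $P(x^0,w,s)$ with $Q(w^0,s^0)=0$. Then $Q(\,\cdot\,,s^0)$ is not identically zero. We claim that $Q$ divides $P$ in $\C[x,w,s]$.

Choose affine coordinates $(u,v)\in\C\times\C^{n-1}$ in the $w$-space, centered at $w^0$, such that $u\mapsto Q(u,0,s^0)$ is not identically zero. This function vanishes at $u=0$. Thus $Q$, and hence $P$, has positive degree in $u$.

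By Hurwitz's theorem, for all $(v,s)$ close enough to $(0,s^0)$ there is a root $u$ of $Q(\,\cdot\,,v,s)$ such that the point $w$ with coordinates $(u,v)$ lies in $\HH^n$. If in addition $s\in U$, then (\ref{cyl}) shows that this $u$ is a root of $P(x,\,\cdot\,,v,s)$ for every $x$. So the resultant of $Q$ and $P$ with respect to $u$ vanishes for all $x$, all small $v$, and all $s$ in a nonempty open subset of $\R^{n(N+1)}$. Being a polynomial, it vanishes identically. As $Q$ is irreducible, the claim follows.

\medskip\noindent
\emph{Step 3: comparison of coefficients.} Write $P=QR$. For each $j$, the polynomial $P$ is homogeneous of degree one in the group of variables $s_{j,0},\dots,s_{j,N}$. Hence one of the two factors is homogeneous of degree one in this group, and the other does not involve it. Let $J$ be the set of those $j$ whose group occurs in $Q$. Write exponents as $\kappa=(\beta,\gamma)$, where $\beta$ is indexed by $J$ and $\gamma$ by its complement. Then
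\[
Q=\sum_\beta Q_\beta(w)\prod_{j\in J}s_{j,\beta_j},\qquad R=\sum_\gamma R_\gamma(x,w)\prod_{j\notin J}s_{j,\gamma_j},
\]
and
\begin{equation}\label{split}
Q_\beta(w)\,R_\gamma(x,w)=
\begin{cases}
f_{(\beta,\gamma)}\,G_{(\beta,\gamma)}(x,w) & \text{if }(\beta,\gamma)\in\Gamma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In the first case the right-hand side is not zero. Therefore $\Gamma=\Gamma_1\times\Gamma_2$, where $\Gamma_1=\{\beta:Q_\beta\ne0\}$ and $\Gamma_2=\{\gamma:R_\gamma\ne0\}$. Since $Q_0R_0=f_0T(1)$ does not depend on $w$, the polynomial $Q_0$ is a nonzero constant.

Write $\alpha=(\beta^0,\gamma^0)$. Then $\beta^0\in\Gamma_1$ and $Q_{\beta^0}(w^0)=Q(w^0,s^0)=0$. Let $\gamma\in\Gamma_2$. By (\ref{split}), the symbol $G_{(\beta^0,\gamma)}$ vanishes at $w=w^0$, so it is not stable. Lemma \ref{box} gives $(\beta^0,\gamma)\in\cR(T)$, and hence $(0,\gamma)\in\cR(T)$. Thus $G_{(0,\gamma)}$ is the product of $T(1)(x)$ and a polynomial in $w$. Since $Q_0$ is constant, the same is true of $R_\gamma$. By (\ref{split}) it is then true of $G_\kappa$ for every $\kappa\in\Gamma$. Setting $w=0$ we obtain $T(z^\kappa)\in\C\cdot T(1)$ for all $\kappa\in\Gamma$.
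\end{proof}

\begin{proof}[Proof of Theorem \ref{class} and Corollary \ref{one}]
Condition (1) of the theorem implies condition (2) by Proposition \ref{spread}. Conversely, assume (2) and let $f\in V_\Lambda$ be stable. If $\supp f\subset\cR(T)$, then $T(f)$ is a multiple of the stable polynomial $T(1)$. If $\supp f\subset\cS(T)$, then Theorem \ref{local} applies.

For the corollary, recall that $\cS(T)$ and $\cR(T)$ are lower sets. When $\Lambda=\Lambda(f)$, the condition on supports therefore says that $\cR(T)=\Lambda$ or $\cS(T)=\Lambda$. In the second case $T(1)=G_0$ is automatically stable.
\end{proof}

\section{Differential operators and total nonnegativity}

The first consequence is a form of the Hermite--Poulain theorem that is checked one monomial at a time.

\begin{corollary}\label{HP}
Let $D=\sum_\beta c_\beta\partial^\beta$ have constant coefficients, with $c_0\neq0$. If $f$ is stable and $Dz^\alpha$ is stable for every $\alpha\in\supp f$, then $Df$ is stable.
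\end{corollary}

\begin{proof}
The symbol $G_\alpha(x,w)=(Dz^\alpha)(x+w)$ is stable for $\alpha\in\supp f$, so Theorem \ref{local} applies. The top-degree homogeneous part of $Df$ is $c_0$ times that of $f$, so $Df\ne0$.
\end{proof}

A probability measure $\mu$ on the subsets of $[n]=\{1,\dots,n\}$ is \emph{strongly Rayleigh} if $\sum_S\mu(S)z^S$ is stable, where $z^S=\prod_{j\in S}z_j$ \cite{BBL}. The characteristic polynomials of the principal submatrices of one Hermitian matrix have a real-rooted average under such a measure. This follows from the Lieb--Sokal lemma \cite{LS}; compare the work of Anari and Oveis Gharan on the Kadison--Singer problem for strongly Rayleigh measures \cite{AO}. We can now dispense with the ambient matrix.

\begin{corollary}\label{SR}
Let $\mu$ be strongly Rayleigh. For each $S$ with $\mu(S)>0$, let $A^S$ be a Hermitian matrix with rows and columns indexed by $S$. Suppose that, for any two such sets $S$ and $S'$, the matrices $A^S$ and $A^{S'}$ have the same principal minor on each subset of $S\cap S'$. Then
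\[
\sum_S\mu(S)\det\big(Z_S+A^S\big),\qquad Z_S=\mathrm{diag}(z_j:j\in S),
\]
is stable. In particular, $\sum_S\mu(S)\det(tI+A^S)$ has only real zeros.
\end{corollary}

\begin{proof}
If $R$ is contained in some $S$ with $\mu(S)>0$, let $c_R$ be the principal minor of $A^S$ on $R$. By assumption this does not depend on $S$, and $c_\emptyset=1$. Put $D=\sum_Rc_R\prod_{j\in R}\partial_j$. Then
\[
Dz^S=\sum_{R\subset S}c_Rz^{S\setminus R}=\det(Z_S+A^S)
\]
is stable whenever $\mu(S)>0$, and Corollary \ref{HP} applies. Setting all $z_j$ equal to $t$ gives a stable polynomial with real coefficients, which has only real zeros.
\end{proof}

Next, let $A$ be an $n\times n$ matrix. Its minors define an operator on multi-affine polynomials by
\[
A_\#(z^S)=\sum_{|R|=|S|}\det(A_{R,S})\,x^R,\qquad A_\#(1)=1 .
\]
Purbhoo \cite{Pu} proved that $A_\#$ preserves stability on the space of all multi-affine polynomials if and only if $A$ is totally nonnegative, that is, all its minors are nonnegative. We obtain a local version. Here a simplicial complex on $[n]$ is viewed as a lower set in $\{0,1\}^n$.

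\begin{corollary}\label{TN}
Let $\Delta$ be a simplicial complex on $[n]$. Then $A_\#$ preserves stability on $V_\Delta$ if and only if $\det(A_{R,S})\ge0$ for all $S\in\Delta$ and all $R\subset[n]$ with $|R|=|S|$.

In particular, $A_\#$ preserves the stability of multi-affine polynomials of degree at most $d$ if and only if all minors of $A$ of order at most $d$ are nonnegative.
\end{corollary}

\begin{proof}
For $S\in\Delta$, let $B$ be obtained from $A$ by replacing the columns outside $S$ by zero. The condition on minors says that every such $B$ is totally nonnegative. The operator $B_\#$ first sets $z_j=0$ for $j\notin S$ and then applies $A_\#$. If $A_\#$ preserves stability on $V_\Delta$, then $B_\#$ preserves stability, and $B$ is totally nonnegative by Purbhoo's theorem.

Conversely, suppose that every such $B$ is totally nonnegative. By Purbhoo's theorem and Lemma \ref{box}, each $S\in\Delta$ belongs to $\cS(A_\#)$ or to $\cR(A_\#)$. In the second case $B=0$, and the symbol is $w^S$, which is stable. Hence $\Delta\subset\cS(A_\#)$, and Theorem \ref{local} applies.
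\end{proof}

\section{Examples and future problems}

The first example shows that Theorem \ref{local} cannot be obtained by extending the operator to a box. It also shows that the matrices in Corollary \ref{SR} need not come from a single Hermitian matrix.

\begin{example}\label{noext}
Let $\Delta$ consist of the subsets of $[4]$ with at most three elements. On $V_\Delta$ consider
\[
D=1-\sum_{j<k}\partial_j\partial_k+2\big(\partial_2\partial_3\partial_4+\partial_1\partial_3\partial_4+\partial_1\partial_2\partial_4-\partial_1\partial_2\partial_3\big).
\]
For each triple $S$ we have $Dz^S=\det(Z_S+A^S)$, where $A^S$ is a symmetric matrix with zero diagonal and off-diagonal entries $\pm1$. So $D$ preserves stability on $V_\Delta$.

Suppose that $D|_{V_\Delta}$ had a linear extension preserving stability on all multi-affine polynomials in four variables. Its rank exceeds one, so its symbol is stable by Lemma \ref{box}. Setting $x=0$, we find that
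\[
H=w_1w_2w_3w_4-\sum_{j<k}w_jw_k+2(w_1+w_2+w_3-w_4)+c
\]
is stable for some $c\in\C$. By Proposition \ref{basic}(3) we may take $c$ real. With $w_3=1+u$ and $w_4=1+v$ we compute
\[
\partial_1H\,\partial_2H-H\,\partial_1\partial_2H=(u+v)^2-(u+v+uv)(c-1+u-3v-uv).
\]
By Proposition \ref{basic}(4), this is nonnegative for real $u,v$. It vanishes at the origin, so its linear part is zero and $c=1$. Its quadratic part is then $4v(u+v)$, which is indefinite. This is a contradiction.
\end{example}

On a general lower set, the two alternatives in Theorem \ref{class} can both be needed for the same operator.

\begin{example}
Let $\Delta$ be the complex with maximal faces $\{1,2\}$ and $\{3,4\}$. Put $T(z^S)=x^S$ for $S\subset\{3,4\}$, and
\[
T(z_1)=T(z_2)=0,\qquad T(z_1z_2)=1 .
\]
The symbol of $\{1,2\}$ is $w_1w_2+1$, which is not stable. All other symbols are stable, and $\cR(T)$ consists of the subsets of $\{1,2\}$.

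A stable $f\in V_\Delta$ that contains $z_1z_2$ cannot involve $z_3$ or $z_4$. Otherwise, after exchanging $z_3$ and $z_4$ if necessary, a real specialization of $z_4$ would give a stable polynomial $az_1z_2+bz_3+\ell(z_1,z_2)$ with $ab\ne0$ and $\ell$ affine. But for $z_1=z_2=re^{\ii\theta}$, with $r$ large and a suitable $\theta\in(0,\pi)$, the root in $z_3$ lies in $\HH$.

Hence $T$ preserves stability, although its rank exceeds one and one of its symbols is not stable.
\end{example}

We now show that the assumption $T(1)\neq0$ is essential. The example uses the well-known fact that the cycle matroid of $K_4$ is not base-orderable.

\begin{proposition}\label{K4}
There is a linear operator $T$ from the polynomials of degree at most $3$ in six variables to $\C[x]$ with the following properties.
\begin{enumerate}[{\rm (1)}]
\item $G_\kappa$ is stable whenever $|\kappa|=3$.
\item The image of every product of three stable polynomials of degree at most one is stable or zero.
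\item $T$ does not preserve stability.
\end{enumerate}
\end{proposition}

\begin{proof}
Index the variables by the edges of $K_4$, and consider the spanning trees $X=\{12,23,34\}$ and $Y=\{13,14,24\}$. Call $(e,e')\in X\times Y$ an \emph{exchange} if both $X-e+e'$ and $Y-e'+e$ are trees. One checks that the only exchange involving $12$ is $(12,14)$, and the only one involving $34$ is $(34,14)$. So every bijection between $X$ and $Y$ contains a pair that is not an exchange.

Let $\sigma(f)$ be the sum of the coefficients of all cubic monomials of $f$. Let $\nu(f)$ be the same sum with the $16$ spanning trees omitted. Define
\[
T(f)=f_X\,x^2+b(f)\,x+f_Y,\qquad b(f)=600\,\nu(f)+\tfrac{3}{50}\,\sigma(f).
\]
For $|\kappa|=3$ we have $G_\kappa=T(z^\kappa)$. This is $x^2+\frac3{50}x$, or $\frac3{50}x+1$, or a positive multiple of $x$. This proves (1).

The linear part of a stable polynomial of degree one is a complex multiple of a linear form with nonnegative coefficients. Since $T$ only sees cubic terms, it suffices to prove (2) for $f=\prod_{k=1}^3\sum_ea_{k,e}z_e$ with all $a_{k,e}\ge0$. Each of $f_X$ and $f_Y$ is a sum of six products. Hence there are enumerations $X=\{e_1,e_2,e_3\}$ and $Y=\{e_1',e_2',e_3'\}$ with
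\[
f_X\le6\prod_ka_{k,e_k},\qquad f_Y\le6\prod_ka_{k,e'_k}.
\]
Choose $k$ such that $(e_k,e_k')$ is not an exchange, and put $X'=X-e_k+e'_k$ and $Y'=Y-e'_k+e_k$. At least one of these sets is not a tree, so
\[
\nu(f)\,\sigma(f)\ \ge\ f_{X'}f_{Y'}\ \ge\ \prod_la_{l,e_l}\prod_la_{l,e'_l}\ \ge\ \tfrac1{36}f_Xf_Y .
\]
Thus $b(f)\ge12\sqrt{\nu(f)\sigma(f)}\ge2\sqrt{f_Xf_Y}$, and $T(f)$ is real-rooted or zero.

Finally, the spanning tree polynomial of $K_4$ is stable \cite{COSW}. Its image is $x^2+\frac{24}{25}x+1$, which has a zero in $\HH$.
\end{proof}

On a box, half-planes and discs are interchangeable by M\"obius transformations. This is no longer so on other lower sets, and the analogue of Theorem \ref{grace} for the polydisc is false.

\begin{example}
Let $\Delta$ have maximal faces $\{1,3\}$, $\{1,4\}$, $\{2,3\}$ and $\{2,4\}$. The polynomial
\[
f=1+\frac{z_1z_3+z_1z_4+z_2z_3-z_2z_4}{2\sqrt2}
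\]
has no zero in the open unit polydisc, since there $|z_3+z_4|+|z_3-z_4|<2\sqrt2$. Define $\Phi(1)=1$, $\Phi(z_j)=0$, and
\[
\Phi(z_1z_3)=\Phi(z_1z_4)=\Phi(z_2z_3)=-\Phi(z_2z_4)=-\tfrac1{\sqrt2}.
\]
Then $\Phi\big(\prod_{j\in S}(1+w_jz_j)\big)\ne0$ for all $S\in\Delta$ and all $w$ in the closed unit polydisc. However, $\Phi(f)=0$.
\end{example}

We close with two questions that our results leave open.

\begin{problem}
Describe the stability preservers on $V_\Lambda$ with $T(1)=0$. This includes the operators that preserve the stability of homogeneous polynomials of a fixed degree. By Proposition \ref{K4}, any test set must contain more than products of linear polynomials.
\end{problem}

\begin{problem}
Describe the real operators on $V_\Lambda$ that preserve the stability of polynomials with real coefficients. On a box, the answer also allows certain operators of rank two and the symbol $G_\kappa(x,-w)$ \cite{BB1}. One has to determine how these alternatives can be combined over different boxes.
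\end{problem}

\begin{thebibliography}{99}

\bibitem{AO} N. Anari and S. Oveis Gharan.
The Kadison--Singer problem for strongly Rayleigh measures and applications to asymmetric TSP.
Preprint (arXiv:1412.1143).

\bibitem{BB0} J. Borcea and P. Br\"and\'en.
P\'olya--Schur master theorems for circular domains and their boundaries.
\emph{Ann. of Math. (2)}, \textbf{170}, (2009), 465--492.

\bibitem{BB1} J. Borcea and P. Br\"and\'en.
The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability.
\emph{Invent. Math.}, \textbf{177}, (2009), 541--569.

\bibitem{BB2} J. Borcea and P. Br\"and\'en.
The Lee--Yang and P\'olya--Schur programs. II. Theory of stable polynomials and applications.
\emph{Comm. Pure Appl. Math.}, \textbf{62}, (2009), 1595--1631.

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett.
Negative dependence and the geometry of polynomials.
\emph{J. Amer. Math. Soc.}, \textbf{22}, (2009), 521--567.

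\bibitem{Br} P. Br\"and\'en.
Polynomials with the half-plane property and matroid theory.
\emph{Adv. Math.}, \textbf{216}, (2007), 302--320.

\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner.
Homogeneous multivariate polynomials with the half-plane property.
\emph{Adv. in Appl. Math.}, \textbf{32}, (2004), 88--187.

\bibitem{Jack} I. S. Jack.
Functions starlike and convex of order $\alpha$.
\emph{J. London Math. Soc. (2)}, \textbf{3}, (1971), 469--474.

\bibitem{Leake} J. Leake.
A representation theoretic explanation of the Borcea--Br\"and\'en characterization.
arXiv:1706.06168.

\bibitem{LS} E. H. Lieb and A. D. Sokal.
A general Lee--Yang theorem for one-component and multicomponent ferromagnets.
\emph{Comm. Math. Phys.}, \textbf{80}, (1981), 153--179.

\bibitem{PS} G. P\'olya and I. Schur.
\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen.
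\emph{J. Reine Angew. Math.}, \textbf{144}, (1914), 89--113.

\bibitem{Pu} K. Purbhoo.
Total nonnegativity and stable polynomials.
\emph{Canad. Math. Bull.}, \textbf{61}, (2018), 836--847.

\bibitem{RS} Q. I. Rahman and G. Schmeisser.
\emph{Analytic Theory of Polynomials}.
Oxford University Press, (2002).

\bibitem{Ru} S. Ruscheweyh.
\emph{Convolutions in Geometric Function Theory}.
Presses de l'Universit\'e de Montr\'eal, (1982).

\bibitem{Wa} D. G. Wagner.
Multivariate stable polynomials: theory and applications.
\emph{Bull. Amer. Math. Soc.}, \textbf{48}, (2011), 53--84.

\end{thebibliography}
\end{document}
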